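\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{\LARGE A short proof of the linear bound for balanced subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A subdivision of a graph $H$ is balanced if the paths replacing the edges of $H$ all have one common length. Kim, Liu, Tang, Wang, Yang and Yang proved that average degree linear in $e(H)$ forces a balanced $H$-subdivision. We give a short proof of their theorem, which quotes only the Lov\'asz local lemma. It uses no expanders and no gadgets for adjusting lengths, and it treats sparse and dense host graphs together.

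The proof also gives an explicit constant and paths of at most logarithmic length. Taking $H$ to be a clique, we obtain a short proof of Thomassen's conjecture on balanced clique subdivisions, with the optimal quadratic bound.
\end{abstract}

\section{Introduction}

A \emph{subdivision} of a graph $H$ arises when the edges of $H$ are turned into paths whose interiors are disjoint from each other and from $V(H)$. In 1967, Mader~\cite{Mader} showed that a subdivision of $K_t$ is forced by a lower bound on the average degree that depends on $t$ alone. The correct order of this bound is $t^2$, by theorems of Bollob\'as and Thomason~\cite{BT98} and of Koml\'os and Szemer\'edi~\cite{KS}. For a general graph $H$ without isolated vertices, the work of Bollob\'as and Thomason on linked graphs~\cite{BT96} shows that average degree $O(e(H))$ is enough.

\subsection{Balanced subdivisions}

We write $TH^{(\ell)}$ for the subdivision of $H$ in which each edge receives exactly $\ell$ new vertices, and call such a subdivision \emph{balanced}. Thomassen~\cite{Thomassen} conjectured that Mader's theorem remains true for balanced subdivisions. This was proved by Liu and Montgomery~\cite{LM}. Wang~\cite{Wang} then showed that average degree $t^{2+o(1)}$ forces a balanced subdivision of $K_t$. The bound $O(t^2)$ is due to Luan, Tang, Wang and Yang~\cite{LTWY} and to Gil Fern\'andez, Hyde, Liu, Pikhurko and Wu~\cite{GHLPW}. The latter authors asked whether $O(e(H))$ suffices for every $H$, and Kim, Liu, Tang, Wang, Yang and Yang~\cite[Theorem 1.1]{KLTWYY} proved that it does.

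We reprove their theorem in the following quantitative form.

\begin{theorem}\label{main}
Let $H$ be a graph with $q\ge1$ edges and no isolated vertices. Every $n$-vertex graph $G$ with average degree $d(G)\ge 2^{43}q$ contains a $TH^{(\ell)}$ for some $\ell\in\mathbb N$. Moreover, one can take
\[
\ell+1\le 12\,\frac{\log(n/q)}{\log(d(G)/q)}.
\]
\end{theorem}

The constants have not been optimised. If $H$ contains a cycle, then the bound on $\ell$ is best possible up to a factor depending on $H$, because there are $d$-regular $n$-vertex graphs of girth $\Omega(\log n/\log d)$~\cite{ES}.

The proof in~\cite{KLTWYY} passes to a sublinear expander and splits into cases according to its density. The sparse case is quoted from~\cite{Wang}, which builds on~\cite{LM}. In the dense case, the vertices of $H$ are sorted by degree and represented by tree-like structures (units and webs), and the length of each connecting path is corrected by a chain of adjusters. We need none of these steps. The paper~\cite{KLTWYY} also studies when a bound sublinear in $e(H)$ forces an ordinary subdivision, a separate question that we do not consider.

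\subsection{Related work}

The closest relative of our argument is the method of admissible and good paths, introduced by Conlon, Janzer and Lee~\cite{CJL} and developed by Janzer~\cite[Sections 2 and 3]{Janzer} to bound the Tur\'an number of $TH^{(\ell)}$ for fixed $\ell$. We take from these papers the recursive form of Definition~\ref{def:good} and the overall plan. The ends of an admissible path that is not good are robustly connected, so such paths must be rare, and then there are too many good paths. There the host graph is almost regular, and the thresholds grow doubly exponentially with the length, so the degree has to be large in terms of $\ell$. The contribution of the present paper is a version of the method in which the required degree depends neither on the length nor on how irregular the graph is.

The other ingredients also have precedents. Lemma~\ref{drc} is a weighted form of a standard dependent random choice argument; see Fox and Sudakov~\cite{FS} and \cite[Lemma 4.1]{KLTWYY}. The induction in Section~\ref{sec:survive} is the counting argument of Rosenfeld~\cite{Rosenfeld}, which has its roots in pattern avoidance in words (see~\cite{Rampersad}). Both are proved in full below. Weighting walks by reciprocals of degrees has been used for rainbow cycles~\cite{JS,KLLT}, and random walks in expanders for rainbow subdivisions~\cite{JLMY}.

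Dragani\'c~\cite{Draganic} recently sketched a short expander proof that average degree $2^{C\log^* n}$ forces a balanced subdivision of any fixed graph. Clique subdivisions of logarithmic size, not necessarily balanced, were found under a nearly optimal degree condition by Montgomery~\cite{Montgomery}.

\medskip\noindent
\textbf{Organization.} Section~\ref{sec:pre} fixes notation and states the local lemma. In Section~\ref{sec:main} we state three lemmas and deduce Theorem~\ref{main} from them. They are proved in Sections~\ref{sec:lift}, \ref{sec:rare} and~\ref{sec:survive}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}

Graphs are finite and simple. We write $d(G)$ and $\delta(G)$ for the average and minimum degree of $G$, and $\deg(x)$ for the degree of a vertex $x$ in $G$. For a function $\alpha$ on vertices and a vertex set $A$, put $\alpha(A)=\sum_{x\in A}\alpha(x)$.

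A walk $W=x_0x_1\dots x_r$ has \emph{length} $r$, and its \emph{subwalks} are the walks $x_i\dots x_j$ with $0\le i\le j\le r$. Its \emph{weight} is
\[
w(W)=\prod_{i=0}^{r-1}\frac1{\deg(x_i)},
\]
the probability that the simple random walk from $x_0$ begins with $W$. The weight of a set of walks is the sum of their weights. Weights multiply under concatenation, and the walks of a given length from a given vertex have total weight $1$. With the probability distribution $\pi(x)=\deg(x)/(2e(G))$, we have
\begin{equation}\label{eq:reverse}
\pi(x_0)\,w(x_0\dots x_r)=\pi(x_r)\,w(x_r\dots x_0).
\end{equation}

\subsection{Tools}

We use the elementary fact that every graph $G$ has a subgraph of minimum degree at least $d(G)/2$, and the symmetric local lemma.

\begin{lemma}[Erd\H{o}s and Lov\'asz~\cite{EL}]\label{lll}
Consider finitely many events, each of probability at most $p$ and each mutually independent of all but at most $D\ge1$ of the others. If $4pD\le1$, then with positive probability none of them occurs.
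\end{lemma}

\section{Main lemmas and overview}\label{sec:main}

\subsection{Proof of Theorem~\ref{main}}

From now on $H$ has $q\ge1$ edges and no isolated vertices. In Definition~\ref{def:good} and Lemmas~\ref{lift}--\ref{survive}, $G$ is a graph with $\delta(G)\ge d\ge2^{42}q$, and
\[
k=2^{14}q,\qquad \theta=\frac kd\le2^{-28},\qquad f(r)=\frac{\theta^r}{k\,r^3}\quad(r\ge1).
\]
Note that $f$ is decreasing and $f(1)=1/d$.

\begin{definition}\label{def:good}
Every walk of length $0$ or $1$ is \emph{good}. For $r=2,3,\dots$ in turn, we make the following definitions.
\begin{itemize}
\item A walk of length $r$ is \emph{admissible} if all its shorter subwalks are good. Let $a_r(x,y)$ be the weight of the admissible walks of length $r$ from $x$ to $y$.
\item Let $R_r$ be the graph on $V(G)$ in which distinct vertices $x,y$ are adjacent if $a_r(x,y)>f(r)$ or $a_r(y,x)>f(r)$.
\item An admissible walk of length $r$ is \emph{critical} if its ends are equal or adjacent in $R_r$. Otherwise it is \emph{good}.
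\end{itemize}
Let $g_r(x,y)$ be the weight of the good walks of length $r$ from $x$ to $y$, and let $c_r(x)$ be the weight of the critical walks of length $r$ starting at $x$.
\end{definition}

The following properties are immediate from the definition, with $f(1)=1/d$ giving the case $r=1$ of~\ref{A2}.
\begin{enumerate}[label=(\textbf{A\arabic*})]
\item\label{A1} Subwalks and reverses of good walks are good. Every good walk is a path, and so is every admissible walk with distinct ends.
\item\label{A2} $g_r(x,y)\le f(r)$ for all $r\ge1$ and all $x,y\in V(G)$.
\end{enumerate}

The first lemma lifts a subdivision from $R_r$ to $G$. The second says that critical walks are rare if there is nothing to lift. The third says that good walks are then plentiful.

\begin{lemma}\label{lift}
If $r\ge2$ and $R_r$ contains a $TH^{(3)}$, then $G$ contains a $TH^{(4r-1)}$.
\end{lemma}

\begin{lemma}\label{rare}
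If $r\ge2$ and $R_r$ contains no $TH^{(3)}$, then $\sum_x\pi(x)c_r(x)\le64^{-r}$.
\end{lemma}

\begin{lemma}\label{survive}
Let $L\in\mathbb N$. If $\sum_x\pi(x)c_r(x)\le64^{-r}$ for all $2\le r\le L$, then some vertex $v$ satisfies $\sum_y g_L(v,y)\ge8^{-L}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $d=d(G)/2$ and $\Lambda=\log(n/q)/\log(2d/q)$. As $n>2d$, we have $\Lambda>1$, so $L:=\lceil2\Lambda\rceil\le3\Lambda$. Replace $G$ by a subgraph of minimum degree at least $d$.

If $R_r$ contains a $TH^{(3)}$ for some $2\le r\le L$, then Lemma~\ref{lift} gives a $TH^{(\ell)}$ with $\ell+1=4r\le12\Lambda$, as required. Otherwise Lemmas~\ref{rare} and~\ref{survive}, together with~\ref{A2}, give a vertex $v$ with
\[
8^{-L}\le\sum_y g_L(v,y)\le nf(L)\le\frac{n\theta^L}{k}.
\]
Thus $(8\theta)^L\ge k/n$. But $2d/q\ge2^{36}$ gives $8\theta=2^{18}q/(2d)\le(2d/q)^{-1/2}$, so $(8\theta)^L\le(2d/q)^{-\Lambda}=q/n$. This is a contradiction, since $q<k$.
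\end{proof}

\subsection{Proof overview of Lemmas~\ref{lift}--\ref{survive}}

The proofs rest on the choice of $f$. The factor $1/(kr^3)$ serves Lemma~\ref{lift}. A random admissible path between two neighbours in $R_r$ has a prescribed $i$th vertex with probability at most $f(i)f(r-i)/f(r)$. The powers of $\theta$ cancel, and what remains decays like the inverse cube of the distance from position $i$ to the nearer end. Hence two independent such paths collide with probability $O(1/k)$, \emph{however large $r$ is}. The local lemma then routes $\Omega(k)$ paths at once, which is the source of the linear bound.

The factor $\theta^r$ serves the other two lemmas. It makes the bound in~\ref{A2} exponentially small, and dependent random choice turns this into an exponentially small bound for critical walks. It also lets us lose a constant factor at every step when we count good walks, so crude estimates suffice.

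\section{Proof of Lemma~\ref{lift}}\label{sec:lift}

Let $F$ be a copy of $TH^{(3)}$ in $R_r$. It has $4q$ edges and no isolated vertices. For each edge $e$ of $F$, name its ends $x,y$ so that $a_r(x,y)>f(r)$. Choose a random admissible walk $P_e=P_e(0)\dots P_e(r)$ from $x$ to $y$, with probability proportional to its weight, independently for different edges. By~\ref{A1}, each $P_e$ is a path.

The \emph{depth} of a position $i\in\{0,\dots,r\}$ is $\min\{i,r-i\}$. Cutting an admissible walk at a position $i$ of depth $t\ge1$ leaves two good walks. So by~\ref{A2}, for every vertex $z$,
\begin{equation}\label{eq:spread}
\mathbb P[P_e(i)=z]\le\frac{g_i(x,z)\,g_{r-i}(z,y)}{a_r(x,y)}\le\frac{f(i)f(r-i)}{f(r)}
=\frac1k\left(\frac{r}{i(r-i)}\right)^3\le\frac{8}{kt^3}.
\end{equation}

For each unordered pair of distinct edges $e,e'$ of $F$, let $B_{e,e'}$ be the event that $P_e(i)=P_{e'}(j)$ for some positions $i,j$ that are not both of depth $0$. At most $2$ positions have depth $t$, and at most $2(t+1)$ have depth at most $t$. So for $t\ge1$ there are at most $8(t+1)\le16t$ pairs $(i,j)$ whose larger depth is $t$. For such a pair, apply~\eqref{eq:spread} to a path whose position has depth $t$, after conditioning on the other path. This gives
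\[
\mathbb P[B_{e,e'}]\le\sum_{t\ge1}16t\cdot\frac{8}{kt^3}\le\frac{256}{k}=\frac1{64q}.
\]

The event $B_{e,e'}$ is mutually independent of the events that involve neither $e$ nor $e'$, and at most $8q$ events involve $e$ or $e'$. By Lemma~\ref{lll}, the paths can be chosen so that no $B_{e,e'}$ occurs. Then no internal vertex of one path lies on another path, so the paths $P_e$ form a subdivision of $F$ in $G$. Each edge of $H$ corresponds to four edges of $F$, and hence to a path of length exactly $4r$. This is a $TH^{(4r-1)}$.\qed

\section{Proof of Lemma~\ref{rare}}\label{sec:rare}

We first show that a graph with no $TH^{(3)}$ is sparse with respect to any two well-spread measures.

\begin{lemma}\label{drc}
Let $R$ be a graph containing no $TH^{(3)}$, let $\mu>0$, and let $\alpha,\beta\colon V(R)\to[0,\mu]$ each have sum at most $1$. Then
\[
\rho:=\sum_{y}\beta(y)\,\alpha(N_R(y))\le7\sqrt{q\mu}.
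\]
\end{lemma}

\begin{proof}
Suppose that $\rho^2>49q\mu$. As $\rho\le1$, we have $q\mu<1/49$. Call an ordered pair $(x,x')$ of vertices, possibly equal, \emph{thin} if $|N_R(x)\cap N_R(x')|<5q$. Put $s(y)=\alpha(N_R(y))$, and let $b(y)$ be the sum of $\alpha(x)\alpha(x')$ over the thin pairs with $x,x'\in N_R(y)$. The Cauchy--Schwarz inequality gives $\sum_y\beta(y)s(y)^2\ge\rho^2>49q\mu$, while
\[
\sum_y\beta(y)b(y)=\sum_{(x,x')\text{ thin}}\alpha(x)\alpha(x')\,\beta\bigl(N_R(x)\cap N_R(x')\bigr)\le5q\mu.
\]
Hence some $y$ satisfies $s(y)^2-8b(y)>9q\mu$. Write $A=N_R(y)$ and $s=s(y)=\alpha(A)$. Then $b(y)<s^2/8$ and $s>3\sqrt{q\mu}>10q\mu$. In particular, every set $X$ with $\alpha(X)\ge s/2$ has at least $5q$ elements.

For $x\in A$, let $T(x)=\{z\in A:(x,z)\text{ is thin}\}$, and let $A'=\{x\in A:\alpha(T(x))\le s/4\}$. Since $\alpha(A\setminus A')\cdot s/4\le b(y)<s^2/8$, we have $\alpha(A')\ge s/2$. Therefore
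\[
|A'|\ge5q\qquad\text{and}\qquad|A\setminus(T(x)\cup T(x'))|\ge5q\quad\text{for all }x,x'\in A'.
\]

Now map $V(H)$ injectively into $A'$. For each edge of $H$ in turn, with ends mapped to $x$ and $x'$, choose an unused vertex $z\in A\setminus(T(x)\cup T(x'))$, then an unused common neighbour of $x$ and $z$, and then an unused common neighbour of $x'$ and $z$. Each choice is made from a set of at least $5q$ vertices, and $TH^{(3)}$ has only $|V(H)|+3q\le5q$ vertices, so an unused vertex is always available. We obtain a $TH^{(3)}$ in $R$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{rare}]
Put $j=\lfloor r/2\rfloor\ge1$ and $\mu=f(j)\le1$. A critical walk $W=x_0\dots x_r$ is determined by the two walks $W_1=x_j\dots x_0$ and $W_2=x_j\dots x_r$. Both are good, by admissibility and~\ref{A1}. By~\eqref{eq:reverse}, we have $\pi(x_0)w(W)=\pi(x_j)w(W_1)w(W_2)$. As the ends of $W$ are equal or adjacent in $R_r$, it follows that
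\[
\sum_x\pi(x)c_r(x)\le\sum_z\pi(z)\Bigl(\sum_y g_j(z,y)\,g_{r-j}(z,y)+\sum_y\sum_{x\in N_{R_r}(y)}g_j(z,x)\,g_{r-j}(z,y)\Bigr).
\]
Fix $z$. The functions $\alpha=g_j(z,\cdot)$ and $\beta=g_{r-j}(z,\cdot)$ each have sum at most $1$. They take values in $[0,\mu]$ by~\ref{A2}, since $r-j\ge j$. So the first term in the bracket is at most $\mu\le\sqrt{q\mu}$, and the second is at most $7\sqrt{q\mu}$ by Lemma~\ref{drc}. Finally, $q\mu\le2^{-14}\theta^j\le2^{-14-28j}$, and so
\[
\sum_x\pi(x)c_r(x)\le8\sqrt{q\mu}\le2^{-4-14j}\le2^{-6(2j+1)}\le64^{-r}.\qedhere
\]
\end{proof}

\section{Proof of Lemma~\ref{survive}}\label{sec:survive}

We first discard the vertices at which critical walks are likely to start. Throughout this proof, degrees, weights and goodness refer to $G$ itself.

Let $S$ be the set of vertices $x$ such that $c_r(x)>16^{-r}$ for some $2\le r\le L$. By Markov's inequality, $\pi(S)\le\sum_{r\ge2}4^{-r}=1/12$, so at most $2e(G)\pi(S)\le e(G)/6$ edges meet $S$. Delete $S$. Then, as long as possible, delete a vertex $x$ that has fewer than $\deg(x)/4$ neighbours left. These further deletions remove at most $\sum_x\deg(x)/4=e(G)/2$ edges. Hence a non-empty set $U$ remains, and every $x\in U$ satisfies
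\begin{equation}\label{eq:core}
|N_G(x)\cap U|\ge\frac{\deg(x)}4\qquad\text{and}\qquad c_r(x)\le16^{-r}\quad\text{for }2\le r\le L.
\end{equation}

Fix $v\in U$, and let $Z_t$ be the weight of the good walks of length $t$ that start at $v$ and stay in $U$. Since $Z_0=1$, it suffices to prove that $Z_{t+1}\ge Z_t/8$ for $0\le t<L$. We use induction on $t$, so we may assume that $Z_{t-i}\le8^iZ_t$ for $0\le i\le t$.

Extend each walk counted by $Z_t$ by one step inside $U$, in all possible ways. By~\eqref{eq:core}, the resulting walks have total weight at least $Z_t/4$. Suppose that one of them, $W$, is not good. Take a shortest subwalk of $W$ that is not good, and let $r\ge2$ be its length. This subwalk is admissible by minimality, so it is critical. By~\ref{A1}, it includes the last step of $W$. Thus $W$ consists of a walk counted by $Z_{t+1-r}$, followed by a critical walk of length $r$ that starts in $U$. By~\eqref{eq:core}, the walks of this form have weight at most $16^{-r}Z_{t+1-r}$. Therefore
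\[
Z_{t+1}\ge\frac{Z_t}4-\sum_{r=2}^{t+1}16^{-r}Z_{t+1-r}
\ge Z_t\Bigl(\frac14-\sum_{r\ge2}\frac{8^{r-1}}{16^{r}}\Bigr)=\frac{3}{16}Z_t\ge\frac{Z_t}8.
\]
This completes the induction, and gives $\sum_y g_L(v,y)\ge Z_L\ge8^{-L}$.\qed

\end{document}
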